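\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\me}{m_{\mathrm{eff}}}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Ex}{\mathcal E}
\newcommand{\EW}{\mathbb E^{\mathrm W}}
\newcommand{\M}{\mathbb M}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\begin{center}
{\LARGE Effective mass of the polaron without a spectral gap}\bigskip

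Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}. The inverse effective mass of a polaron is expected to be positive and to equal the diffusion constant of its path measure. Existing proofs need a spectral gap, or at least a ground state at zero total momentum. We prove this statement and the underlying functional central limit theorem, at arbitrary coupling and without cut-offs, for every semibounded polaron-type model with boson dispersion $\om(k)\ge c_0\min\{|k|,1\}$. The renormalized massless Nelson model is covered as well. In dimension $d\ge2$ the condition on $\om$ is necessary. We also show that the energy-momentum relation is twice continuously differentiable near zero and has its only minimum there, and we prove for all these models the central limit theorem with two-sided pinning conjectured by Dybalski and Spohn.

\section{Introduction}

A quantum particle of unit mass, linearly coupled to a scalar Bose field over $\R^d$, has the Hamiltonian
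\begin{equation}
H=\tfrac12p^2+\int\dd k\,\om(k)a^*(k)a(k)+\sqrt\alpha\int\dd k\,g(k)\big(\e^{\ii kx}a(k)+\e^{-\ii kx}a^*(k)\big).
\end{equation}
Throughout, $\alpha\ge0$, $\om\ge0$ is continuous, $g\in L^2_{\rm loc}$ is real, and both functions depend only on $|k|$. In $d=3$, the choice $\om=1$, $g\propto|k|^{-1}$ is the \emph{Fr\"ohlich polaron}. The choice $\om=|k|$, $g\propto|k|^{-1/2}$ is the piezoelectric polaron, or \emph{massless Nelson model}, which needs either an ultraviolet cut-off or an infinite energy renormalization. At total momentum $P$ one obtains, on the Fock space $\F$, the operator
\begin{equation}\label{fiber}
H(P)=\tfrac12(P-\Pf)^2+\Hf+\sqrt\alpha\,\phi(g),
\end{equation}
where $\Hf=\dd\Gamma(\om)$, $\Pf=\dd\Gamma(k)$ and $\phi(g)=a(g)+a^*(g)$. The energy-momentum relation is $E(P)=\inf\spec H(P)=E_{\rm r}(|P|)$, and the effective mass is given by $\me^{-1}=E_{\rm r}''(0)$.

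The Feynman--Kac formula attaches to $H$ a self-interacting Brownian motion. Spohn \cite{S87} argued that it obeys a central limit theorem (CLT) with a diffusion constant $\sigma^2$ equal to $\me^{-1}$. Dybalski and Spohn \cite[Theorems 3.2, 4.2]{DS20} proved
\begin{equation}\label{identity}
\me^{-1}=\sigma^2>0
\end{equation}
for $g\in L^2$ and subadditive $\om\ge c_0>0$, and for the Fr\"ohlich polaron at small and large $\alpha$. Their argument takes the CLT as an input and relies on the spectral gap of $H(0)$. They also conjectured a CLT with two-sided pinning, from which they derived $E(P)>E(0)$ for $P\neq0$.

For the Fr\"ohlich polaron the restriction on $\alpha$ has since been removed \cite{BP22,MV20}. The strict minimum was established in \cite{LMM23} and by Polzer \cite{Po23}, who showed that $E$ is increasing and concave in $P^2$. Closest to the present paper is \cite{Po26}. There $g^2$ is a completely monotone function of $k^2$, $\om$ is a Bernstein function of $k^2$, and $\sigma^2$ is defined by the mean square displacement. One inequality in \eqref{identity} is proved for this class, and equality is obtained if $H(0)$ has a ground state and the vacuum overlap is continuous at $P=0$. The identity for general polaron-type models is recorded in \cite{Po26} as unknown, with reference to a question of Betz, Schmidt and Sellke.

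The massless Nelson model has no ground state \cite{Da18,DH19}, so none of these results gives \eqref{identity} for it. Even the existence of $E_{\rm r}''(0)$ is an issue. The mass shell is well understood at weak coupling \cite{Pz03,AH12,BDP12}, whereas the non-perturbative construction of \cite{HHS23} applies to almost every momentum in a suitable region.

We prove the CLT and \eqref{identity}, for all $d$ and all $\alpha$, under the two conditions
\begin{equation}\label{two}
\om(k)\ge c_0\min\{|k|,1\}\ \text{ for some }c_0>0,\qquad \int\dd k\,\frac{g(k)^2}{\om(k)+k^2}<\infty .
\end{equation}
The same holds for a class of renormalized models which contains the massless Nelson model. Moreover, $E$ is of class $C^2$ near zero and
\begin{equation}
a_0\min\{P^2,1\}\le E(P)-E(0)\le P^2/(2\me)
\end{equation}
for some $a_0>0$ and all $P$, see Theorem~\ref{main}. The CLT holds in functional form, with convergence of moments, and also with two-sided pinning, see Theorem~\ref{clt}. The first condition in \eqref{two} is a form of Landau's criterion. If it fails and $d\ge2$, then $E$ is constant. If it holds and $\alpha>0$, then the second condition is equivalent to $H(0)$ being bounded below. For $d\ge2$ we thus determine exactly which semibounded models \eqref{fiber} satisfy \eqref{identity}, see Corollary~\ref{sharp}. We make no claim about the regularity of $E$ far from zero, and we do not track the dependence of constants on $\alpha$.

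Two non-perturbative estimates drive the proof. The first is the inequality $E(\ell P)-E(0)\le\ell^2(E(P)-E(0))$ for $\ell\in\mathbb N$, which turns information at large $P$ into finiteness of $\me$. The second says that after removal of the modes $|k|<\ka$ the operator $H(0)$ has a gap of order $\ka$, whatever the coupling.

Section~\ref{sec2} introduces the path measure and reviews the known CLTs. Section~\ref{sec3} contains estimates which are uniform in the cut-offs. The main theorem is stated in Section~\ref{sec4}, where its spectral part is proved. Its probabilistic part is proved in Section~\ref{sec5}. Two technical proofs are deferred to the appendices.

\section{Path measure and central limit theorem}\label{sec2}

From now on $\sqrt\alpha$ is absorbed into $g$. We write
\[
L(P)=H(P)-E(0),\qquad \Delta(P)=E(P)-E(0).
\]
Let $\xi$ be a step function on $[0,T]$ with values $\xi_1,\dots,\xi_\ell\in\R^d$ on consecutive intervals of lengths $t_1,\dots,t_\ell$, and set $U(\xi)=\e^{-t_\ell L(\xi_\ell)}\cdots\e^{-t_1L(\xi_1)}$. The \emph{polaron path measure} $\mathbb P_T$ is the law on continuous paths $q$ with $q(0)=0$ for which
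\begin{equation}\label{PT}
\mathbb E_T\big(\e^{\ii\int\xi\dd q}\big)=\lan\Om,U(\xi)\Om\ran\big/\lan\Om,\e^{-TL(0)}\Om\ran ,
\end{equation}
where $\Om$ is the vacuum. For regular $g$, and for the Fr\"ohlich polaron, its density relative to the Wiener measure $\mathbb P^{\rm W}$ is proportional to $\e^{S_T}$, with
\begin{equation}
S_T=\tfrac12\int_0^T\!\!\int_0^T\dd s\,\dd s'\,W(q(s)-q(s'),s-s'),\quad W(x,t)=\int\dd k\,g^2\e^{\ii kx-\om|t|},
\end{equation}
see \cite[Section 2]{DS20}. In general we construct it in Section~\ref{sec5} by removing cut-offs.

Boundary conditions enter through the probability measure $\mathbb P^\rho_T\propto\rho(q(T))\,\mathbb P_T$. The \emph{free} case is $\rho=1$. In the \emph{pinned} case
\begin{equation}
\rho(x)=\int\dd P\,\check\rho(P)\e^{\ii Px},\qquad \check\rho=\overline{\hat\varphi_-}\,\hat\varphi_+,
\end{equation}
with non-zero boundary functions $0\le\varphi_\pm\in L^1\cap L^2$. Then $\rho\ge0$, and $\check\rho$ is bounded, continuous and integrable with $\check\rho(0)>0$. The characteristic function studied in \cite{DS20} is
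\begin{equation}
G_{T_-,T_+}(k,t)=\mathbb E^\rho_T\big(\e^{\ii k(q(T_-+t)-q(T_-))}\big),\qquad T=T_-+t+T_+ .
\end{equation}

In the free case, CLTs were proved in \cite{BS05,G06,M22,MV20,BP22}. For bounded $W$, Mukherjee \cite{M22} allows decay like $|t|^{-2-\delta}$. Betz and Polzer \cite{BP22} assume a growth condition on the partition function which amounts to the existence of a ground state of $H(0)$. They point out that it fails for the massless Nelson model, where $W(0,t)\sim t^{-2}$. Under \eqref{two} with $g\in L^2$, the function $W(0,\cdot)$ need only be integrable.

We recall the Feynman--Kac formula in the form that we need, see e.g.\ \cite{LHB11}. For the rest of this section $g$ is supported in a compact set on which $\om>0$. Let $\mathfrak h$ be the real Hilbert space of $h\in L^2$ with $\overline{h(k)}=h(-k)$. We identify $\F$ with a Gaussian space $L^2(\gamma)$ in which $\Om=1$, $\phi(h)$ is a centred Gaussian variable of variance $\|h\|^2$ for $h\in\mathfrak h$, and $a(\cdot)$ is the gradient $\nabla$. The unitaries $\e^{\ii x\Pf}$ are induced by measure preserving maps. With $f_s=\e^{\ii kq(s)}g$,
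\begin{equation}\label{FK}
\begin{split}
\e^{-tH(P)}&=\EW\big(\e^{\ii Pq(t)}\T_t\big),\\
\lan\Phi,\T_t\Psi\ran&=\mathbb E^{\rm G}\Big(\overline{(\e^{\ii q(t)\Pf}\Phi)(\phi_t)}\;\e^{-\int_0^t\dd s\,\phi_s(f_s)}\,\Psi(\phi_0)\Big),
\end{split}
\end{equation}
where $\mathbb E^{\rm G}$ refers to the stationary Ornstein--Uhlenbeck process $\phi_s$ generated by $\Hf$. The operator $\T_t$ preserves positivity and is bounded uniformly in the path. It is multiplicative over consecutive time intervals, each factor depending only on the increments of $q$ in its interval. In particular $L(P)\ge0$, which is Gross' inequality \cite{Gr72}. On the vectors $\Ex(h)=\e^{\phi(h)-\|h\|^2/2}$, $h\in\mathfrak h$, which satisfy $\lan\Ex(h),\Ex(h')\ran=\e^{\lan h,h'\ran}$, one has
\begin{equation}\label{expvec}
\T_t\Ex(h)=\e^{S_t-\int_0^t\dd s\lan f_s,\e^{-s\om}h\ran}\,\Ex\Big(\e^{-\ii kq(t)}\Big[\e^{-t\om}h-\int_0^t\dd s\,\e^{-(t-s)\om}f_s\Big]\Big).
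\end{equation}
Both sides of the first line of \eqref{FK} are entire in $P$ \cite[Chapter IX, \S2]{Ka}. The real part of the form $L(P+\ii y)$ is $L(P)-y^2/2$. Hence, for complex step functions,
\begin{equation}\label{davies}
\|U(\xi)\|\le\exp\int_0^T\dd s\,\big(-\Delta(\operatorname{Re}\xi)+\tfrac12|\operatorname{Im}\xi|^2\big).
\end{equation}
This is the exponential weight estimate familiar from Davies' heat kernel bounds.

\section{Polaron-type models with cut-offs}\label{sec3}

Our assumptions are collected in\medskip

\noindent\textbf{Condition L}. There is $c_0\in(0,1]$ with $\om(k)\ge c_0\min\{|k|,1\}$, and one of the following holds:
\begin{itemize}
\item[(i)] $\int g^2/(\om+k^2)<\infty$;
\item[(ii)] $\om(k)=O(k^2)$ as $|k|\to\infty$, and $\int_{|k|<1}g^2/\om+\int_{|k|\ge1}g^2/(k^2\sqrt\om)<\infty$.
\end{itemize}
The Fr\"ohlich polaron and the massive models of \cite{DS20} belong to case (i). The Nelson model without cut-offs belongs to case (ii). In both cases
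\begin{equation}
\nu(\ka):=\int_{|k|<\ka}\dd k\,g^2/\om\to0\qquad(\ka\to0).
\end{equation}
Let $g_n=g1_{\{1/n\le|k|\le n\}}$ and let $H_n,E_n,L_n,\Delta_n$ be the corresponding objects. Constants $C$ depend only on $d,\om,g$, and never on a cut-off. The following lemma, proved in Appendix~\ref{appA}, is all that we use about the ultraviolet behaviour.

\begin{lemma}\label{cutoff}
Assume Condition L.
\begin{enumerate}
\item There are $c_n\in\R$ such that $H_n(P)+c_n$ converges in norm resolvent sense, uniformly in $P$, to a semibounded operator $H(P)$. Also $\sup_P\|(L_n(P)+1)^{-1}-(L(P)+1)^{-1}\|\to0$. In case (i), $c_n=0$ and $H(P)$ is the form sum \eqref{fiber}.
\item $\dd\Gamma(\min\{|k|,1\})\le C(L_n(0)+1)$.
\end{enumerate}
\end{lemma}

For $0\le\ka\le1$ let $H_{n,\ka}(P)$ be the operator \eqref{fiber} with coupling $g_n$ on the Fock space $\F_\ka$ over $\{|k|\ge\ka\}$. Define $E_{n,\ka}$, $L_{n,\ka}(P)=H_{n,\ka}(P)-E_{n,\ka}(0)$ and $\Delta_{n,\ka}$ accordingly. Section~\ref{sec2} applies to these operators. We usually suppress $n$ when the index $\ka$ is present.

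For a unit vector $\Psi$ in the form domain, $\lan\Psi,L_\ka(P)\Psi\ran$ is a non-negative polynomial in $P$ with leading part $P^2/2$. It therefore equals $\frac12|P-P_\Psi|^2+c_\Psi$ with $c_\Psi\ge0$, so that
\begin{equation}\label{lip}
\big|\,\|L_\ka(P)^{1/2}\Psi\|-\|L_\ka(P-y)^{1/2}\Psi\|\,\big|\le|y|/\sqrt2 .
\end{equation}
Squaring gives, for every $R>0$,
\begin{gather}
\Delta_\ka(P)\le\tfrac12P^2,\quad \Delta_\ka(P-y)\ge\Delta_\ka(P)-|P||y|,\quad L_\ka(0)\le2L_\ka(P)+P^2,\label{elem}\\
L_\ka(P-y)\ge\min\{L_\ka(P),R\}-\sqrt{2R}\,|y|.\label{trunc}
\end{gather}

Next we describe the effect of adding a shell $S=\{\ka'\le|k|<\ka\}$ of modes, $0\le\ka'<\ka\le1$. Let $u\in\R^d$ with $|u|\le c_0/2$. Only $u=0$ is needed outside of Appendix~\ref{appB}. On $S$ put $\om_u=\om-uk$, $h=g_n/\om_u$ and $b=a+h$. Let $\Om_b$ be the vacuum of $b$, and for $z\in\R$ set
\[
K=\int_S\om_u\,b^*b,\quad Y_z=\int_Sk\,b^*b-z\int_Skh\,(b+b^*),\quad p=\int_Skh^2,\quad\nu_S=\int_Sg^2/\om .
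\]
The components of $Y_z=\int_Sk(b-zh)^*(b-zh)-z^2p$ commute. So $H_\ka(P-Y_z)$ is defined as a direct integral over their joint spectrum.

\begin{lemma}\label{shell}
On $\F_{\ka'}$, in the sense of forms,
\begin{gather}
H_{\ka'}(P+p)-u(P+p)=H_\ka(P-Y_1)-u(P-Y_1)+K-\textstyle\int_Sg_n^2/\om_u,\label{sh1}\\
Y_z^2\le C\big(K^2+z^2\nu_S(K+\ka)\big).\label{sh2}
\end{gather}
For $u=0$ there is a number $\beta$ with $0\le\beta\le\frac12\|kh\|^2\le C\ka\nu_S$ such that
\begin{gather}
L_{\ka'}(P)=L_\ka(P-Y_1)+K-\beta,\label{sh3}\\
\lan\Psi\otimes\Om_b,L_{\ka'}(P)\,\Psi\otimes\Om_b\ran\le\lan\Psi,(L_\ka(P)+C\ka\nu_S)\Psi\ran.\label{sh4}
\end{gather}
\end{lemma}
\begin{proof}
The momentum of the shell is $\int_Sk\,a^*a=Y_1+p$, and \eqref{sh1} follows by completing the square. On $S$ we have $\om_u\ge\om/2\ge c_0|k|/2$. Hence $|Y_0|\le2K/c_0$, $\|kh/\sqrt{\om_u}\|^2\le C\nu_S$ and $\|kh\|^2\le C\ka\nu_S$. As $Y_0$ commutes with $K$, the usual bounds on creation and annihilation operators give \eqref{sh2}. For $u=0$ we have $p=0$, so \eqref{sh3} holds with $\beta=\inf\spec(L_\ka(-Y_1)+K)\ge0$. In the state $\Om_b$, $Y_1$ has mean zero and $Y_1^2$ has mean $\|kh\|^2$. This gives the upper bound on $\beta$ and \eqref{sh4}.
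\end{proof}

The first main estimate is an operator version of the classical inequality $1-\operatorname{Re}\chi(\ell t)\le\ell^2(1-\operatorname{Re}\chi(t))$ for characteristic functions.

\begin{proposition}\label{lower}
For $\ell\in\mathbb N$ we have $\Delta_{n,\ka}(\ell P)\le\ell^2\Delta_{n,\ka}(P)$. There are $a_0,\ka_*>0$ and $n_0$ such that
\begin{equation}
\Delta_{n,\ka}(P)\ge a_0\min\{P^2,1\}\qquad\text{for all }P\in\R^d,\ n\ge n_0,\ 0\le\ka\le\ka_* .
\end{equation}
\end{proposition}
\begin{proof}
Write a unit vector of $L^2(\gamma)$ as $\Psi=|\Psi|\e^{\ii\theta}$ and set $\Psi_\ell=|\Psi|\e^{\ii\ell\theta}$. Let $A=\lan|\Psi|,\e^{-tL_\ka(0)}|\Psi|\ran\le1$. Using $1-\cos\ell x\le\ell^2(1-\cos x)$ under the expectations in \eqref{FK}, we get
\[
A-\lan\Psi_\ell,\e^{-tL_\ka(\ell P)}\Psi_\ell\ran\le\ell^2\big(A-\lan\Psi,\e^{-tL_\ka(P)}\Psi\ran\big).
\]
Add $1-A\le\ell^2(1-A)$ and optimize over $\Psi$. This gives $1-\e^{-t\Delta_\ka(\ell P)}\le\ell^2(1-\e^{-t\Delta_\ka(P)})$, and $t\to0$ yields the first claim.

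The operator $H_n(P)$ conserves the number of bosons with $|k|>n$. Where this number is positive, $L_n(P)\ge c_0$, because each such boson is uncoupled and has energy at least $c_0$, and $L_n\ge0$ at every momentum. Where it is zero, $|\Pf|\le n\Hf/c_0$, and so
\[
H_n(P)\ge\tfrac12(P-\Pf)^2+\tfrac{c_0}{2n}|\Pf|-2\|g_n/\sqrt\om\|^2 .
\]
The infimum of the right side diverges as $|P|\to\infty$. Thus for fixed $n$ we have $\Delta_n(P)\ge c_0$ at large $P$. By Lemma~\ref{cutoff}, $(1+\Delta_n)^{-1}$ converges uniformly. Hence there are $n_0$ and $R\ge1$ with $\Delta_n(P)\ge c_0/2$ for $n\ge n_0$ and $|P|\ge R$. By \eqref{sh4} with $\ka'=0$, $\Delta_{n,\ka}(P)\ge c_0/4$ for these $n,P$ and small $\ka$. Now apply the first claim with $\ell=\lceil R/|P|\rceil\le2R/\min\{|P|,1\}$.
\end{proof}

We turn to the gap. Fix $r\in(0,1]$ with $\nu(r)\le c_0^2/12$, and increase $n_0$ so that $n_0\ge1/r$. Define the dressed vacuum
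\[
\Om_r=\Ex(-h_r)/\|\Ex(-h_r)\|,\qquad h_r=1_{\{|k|<r\}}\,g_n/\om ,
\]
with $h_r$ restricted to $|k|\ge\ka$ when we work in $\F_\ka$. This is the shift behind the infrared regular representation of \cite{Ar01,LMS02}.

\begin{proposition}\label{gap}
There are $\delta_0,z_0>0$ with the following property. For all $n$ and $0<\ka\le r$, $L_{n,\ka}(0)$ has a normalized ground state $\psi$ such that
\begin{equation}
\lan\Om_r,\psi\ran\ge z_0,\qquad L_{n,\ka}(0)\ge\delta_0\ka\,\big(1-|\psi\ran\lan\psi|\big).
\end{equation}
\end{proposition}
\begin{proof}
Write $L=L_\ka(0)$.

\emph{Step 1: a log-convex ground state.} We use an overlap argument in the spirit of \cite{S98}. Let $Z_t=\lan\Om,\e^{-tL}\Om\ran$ and $A=\|g_n/\om\|^2$. The interaction between adjacent time intervals is at most $A$, so $\e^AZ_t$ is submultiplicative. Bounded functions $\Psi$ are dense and $\lan\Psi,\e^{-tL}\Psi\ran\le\|\Psi\|_\infty^2Z_t$, whence $t^{-1}\log Z_t\to0$. It follows that $Z_t\ge\e^{-A}$. So $\e^{-tL}\Om$ converges to a non-zero vector in $\ker L$, which we normalize to $\psi$. By \eqref{expvec}, $\psi$ is an $L^2$ limit of finite positive combinations of the vectors $\Ex(h)$.

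\emph{Step 2: the number of dressed bosons.} Let $b=a+h_r$ and $N'=\int b^*b$. For $\ka<s\le r$, \eqref{sh3} gives
\[
\int_{\ka\le|k|<s}\om\,b^*b\le L+\tfrac12\int_{|k|<s}k^2g^2/\om^2 .
\]
Integrate over $s\in(\ka,r]$ against $s^{-2}\dd s+r^{-1}\delta_r$. This measure has total mass $1/\ka$, and gives mass $1/|k|$ to $(|k|,r]$ if $\ka\le|k|<r$. Since $\om\ge c_0|k|$ in this range, we obtain $\int_{|k|<r}b^*b\le C(\ka^{-1}L+1)$. The modes $|k|\ge r$ are controlled by part 2 of Lemma~\ref{cutoff} and \eqref{sh4} with $\ka'=0$. Altogether,
\begin{equation}\label{number}
N'\le C(\ka^{-1}L+1).
\end{equation}
The measure $\gamma'=\Om_r^2\gamma$ is a translate of $\gamma$. We write $\|\cdot\|_p$ for the $L^p(\gamma')$ (quasi-)norm and $\Psi'=\Psi/\Om_r$. Then $\lan\Psi,N'\Psi\ran=\|\nabla\Psi'\|_2^2$. For a unit vector $\Psi$, the logarithmic Sobolev inequality \cite{Gr75} reads $\int|\Psi'|^2\log|\Psi'|^2\dd\gamma'\le2\lan\Psi,N'\Psi\ran$. Jensen's inequality for the measure $|\Psi'|^2\gamma'$ then gives
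\begin{equation}\label{nash}
\|\Psi'\|_p\ge\exp\big(-\tfrac{2-p}p\lan\Psi,N'\Psi\ran\big),\qquad0<p<2 .
\end{equation}
By \eqref{number} and \eqref{nash}, $\lan\Om_r,\psi\ran=\|\psi'\|_1\ge z_0$ with $z_0>0$ independent of $n$ and $\ka$.

\emph{Step 3: a negative moment.} We claim that
\begin{equation}\label{neg}
\|1/\psi'\|_2\le C .
\end{equation}
The argument is that of the small deviation inequality of \cite{PV18}. By Step 1 and Fatou's lemma, it suffices to bound $\|1/F\|_2$ for a positive log-convex function $F$ of finitely many Gaussian variables, with $\|F\|_2=1$ and $\|F\|_1\ge z:=z_0/2$. We may assume that $F$ is not constant, hence unbounded. Let $\mathcal N$ be the standard normal distribution function. Ehrhard's inequality \cite{Eh83} states that $\mathcal N^{-1}\circ\gamma'$ is concave under Minkowski combinations of convex sets. Therefore
\[
J(s)=\mathcal N^{-1}\big(\gamma'(\log F\le s)\big)
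\]
is concave where it is finite. The Paley--Zygmund and Chebyshev inequalities give
\[
J(\log(z/2))\le\mathcal N^{-1}(1-z^2/4)<\mathcal N^{-1}(1-z^2/16)\le J(\log(4/z)).
\]
By concavity, $J(s)\le C+cs$ for $s\le\log(z/2)$, with $C,c>0$ depending only on $z$. So $\log F$ has a Gaussian lower tail, which proves \eqref{neg}.

\emph{Step 4: the gap.} For real $\Psi$ in the form domain,
\[
\lan\Psi,L\Psi\ran=\int\dd\gamma\,\big(|\partial\Psi|^2+V\Psi^2\big),\qquad\partial=(2^{-1/2}\ii\Pf,\ \om^{1/2}\nabla),\quad V=\phi(g_n)-E_\ka(0).
\]
Here $\partial$ is real and obeys the chain rule. Let $\Psi$ be bounded and $\eta>0$. Testing $L\psi=0$ with $\Psi^2/(\psi+\eta)$ gives
\[
\int\dd\gamma\,(\psi+\eta)^2\Big|\partial\frac{\Psi}{\psi+\eta}\Big|^2=\int\dd\gamma\,\Big(|\partial\Psi|^2+V\Psi^2\frac\psi{\psi+\eta}\Big),
\]
and the right side tends to $\lan\Psi,L\Psi\ran$ as $\eta\to0$. Put $f_\eta=\Psi/(\psi+\eta)$ and denote $\gamma'$-means by a bar. We use the Gaussian $L^1$ Poincar\'e inequality $\|f-\bar f\|_1\le\frac\pi2\|\nabla f\|_1$ \cite{Pi86}, then \eqref{neg}, and then $\om\ge c_0\ka$:
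\[
\|f_\eta-\bar f_\eta\|_1^2\le C\|1/\psi'\|_2^2\int\dd\gamma\,\psi^2|\nabla f_\eta|^2\le\frac C\ka\int\dd\gamma\,(\psi+\eta)^2|\partial f_\eta|^2 .
\]
By \eqref{neg}, $\Psi\mapsto f=\Psi/\psi$ is bounded from $L^2(\gamma)$ to $L^1(\gamma')$. Letting $\eta\to0$ and removing the boundedness of $\Psi$ by truncation, we get
\begin{equation}\label{weakP}
\|f-\bar f\|_1^2\le C\ka^{-1}\lan\Psi,L\Psi\ran .
\end{equation}
Now let $\Psi\perp\psi$ be a real unit vector with $\lan\Psi,L\Psi\ran=\delta\ka$. The vector $\Phi=\Psi-\bar f\psi$ has norm at least one and $\lan\Phi,L\Phi\ran=\delta\ka$. By \eqref{number}, \eqref{nash}, H\"older's inequality and \eqref{weakP},
\[
\e^{-C(1+\delta)}\le\|\Phi'\|_{2/3}\le\|f-\bar f\|_1\|\psi'\|_2\le C\sqrt\delta .
\]
This bounds $\delta$ from below. As $L$ is a real operator, the proof is complete.
\end{proof}

For small $\ka$ the modes below $\ka$ are weakly coupled on the scale of this gap. One can therefore add them shell by shell, as in Pizzo's iterative perturbation theory \cite{Pz03}, with $\nu(\ka)$ as the small parameter in place of the coupling constant. This is done in Appendix~\ref{appB} and gives the following.

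\begin{proposition}\label{C2}
There is $p_0>0$ such that the functions $E_n$, $n\ge n_0$, are $C^2$ on $\{|P|<p_0\}$. On this ball their Hessians are equicontinuous and satisfy $a_0\le\nabla^2E_n\le1$.
\end{proposition}

\section{Polaron-type models without cut-offs}\label{sec4}

We can now state the main result. The operator $H(P)$ is the limit from Lemma~\ref{cutoff}.

\begin{theorem}\label{main}
Assume Condition L, with $d\ge1$ and arbitrary coupling constant.
\begin{enumerate}
\item[(a)] $E$ is $C^2$ and strictly convex near zero, $1\le\me<\infty$, and for all $P\in\R^d$
\[
a_0\min\{P^2,1\}\le E(P)-E(0)\le P^2/(2\me).
\]
\item[(b)] $\displaystyle\eta(P):=\sup_{t\ge0}\big\|\e^{-tL(P)}-\e^{-tP^2/(2\me)}\e^{-tL(0)}\big\|$ tends to zero as $P\to0$.
\item[(c)] In the free case, uniformly in $T_\pm\ge0$,
\[
\lim_{\epsilon\to0}G_{T_-,T_+}(\epsilon k,\epsilon^{-2}t)=\e^{-\frac12\sigma^2k^2t},\qquad\text{where}\quad\sigma^2=\me^{-1}>0 .
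\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemma~\ref{cutoff} and \eqref{elem}, $\Delta_n\to\Delta$ pointwise. Proposition~\ref{C2} and the Arzel\`a--Ascoli theorem show that $E$ is $C^2$ near zero with $a_0\le\nabla^2E\le1$. Proposition~\ref{lower} gives the lower bound, and also $\Delta(P)\le\ell^2\Delta(P/\ell)\to P^2/(2\me)$ as $\ell\to\infty$.

(b) Put $\la=P^2$ and $\ka=M\la$, where $M$ is large. We will take $n\to\infty$, then $P\to0$, and then $M\to\infty$. Apply Lemma~\ref{shell} with $\ka'=0$ and $u=0$. By \eqref{sh2},
\begin{equation}\label{theta}
2\ka Y_1^2\le\theta^2(K+\la)^2,\qquad\theta^2:=C\big(\ka+M^2\nu(\ka)\big).
\end{equation}
Note that $\theta\to0$ as $P\to0$, and that $\beta\le C\theta^2\la$.

We first decouple the soft bosons. For $Q\in\R^d$ let
\[
A=L_\ka(Q-Y_1)+K+\la,\qquad B=L_\ka(Q)+K+\la .
\]
Since the square root is operator monotone, $\sqrt{2\ka}\,|Y_1|\le\theta(K+\la)$. So \eqref{trunc} with $R=\ka$ gives $A\ge(1-\theta)\min\{B,\ka\}$. If $\Psi$ is in the range of $1_{\{B\le\ka\}}$, then \eqref{lip} and \eqref{theta} give
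\[
\|A^{1/2}\Psi\|\le\|B^{1/2}\Psi\|+\||Y_1|\Psi\|\le(1+\theta)\|B^{1/2}\Psi\| .
\]
With $\lan\Phi,A^{-1}\Phi\ran=\sup_\Psi(2\operatorname{Re}\lan\Phi,\Psi\ran-\lan\Psi,A\Psi\ran)$ we conclude that
\[
(1+\theta)^{-2}(B^{-1}-\ka^{-1})\le A^{-1}\le(1-\theta)^{-1}(B^{-1}+\ka^{-1}).
\]
Write $X\approx X'$ if $\la\|(X+\la)^{-1}-(X'+\la)^{-1}\|\le C(\theta+M^{-1/2})$. For non-negative operators this relation is preserved when the same non-negative constant is added to both. In view of \eqref{sh3}, we have shown that
\begin{equation}\label{dec}
L_n(Q)\approx L_\ka(Q)+K\qquad\text{for all }Q .
\end{equation}

Next, let $\Pi=|\psi\ran\lan\psi|$ with $\psi$ from Proposition~\ref{gap}. By \eqref{elem}, $\Delta_\ka(P)\le\la/2$ and $2L_\ka(P)+\la\ge\delta_0M\la(1-\Pi)$. By the min-max principle, $\Delta_\ka(P)$ is a simple eigenvalue of $L_\ka(P)$ and the rest of the spectrum is at least $(\delta_0M-1)\la/2$. The normalized eigenvector obeys $\|(1-\Pi)\psi_P\|^2\le2/(\delta_0M)$. Hence, for every $\mu\ge\la$, both $(L_\ka(P)+\mu)^{-1}$ and $(L_\ka(0)+\Delta_\ka(P)+\mu)^{-1}$ differ from $\Pi/(\Delta_\ka(P)+\mu)$ by at most $CM^{-1/2}/\la$ in norm. Taking $\mu=K+\la$ and using \eqref{dec} twice,
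\[
L_n(P)\approx L_\ka(P)+K\approx L_\ka(0)+K+\Delta_\ka(P)\approx L_n(0)+\Delta_\ka(P).
\]
Comparing the norms of the outer resolvents, we see that $|\Delta_n(P)-\Delta_\ka(P)|\le C\la(\theta+M^{-1/2})$. So $L_n(P)\approx L_n(0)+\Delta_n(P)$. We take the three limits and use $\Delta(P)=\la/(2\me)+o(\la)$, with the result
\begin{equation}\label{res}
\big\|\la(L(P)+\la)^{-1}-\la\big(L(0)+\la/(2\me)+\la\big)^{-1}\big\|\to0\qquad(P\to0).
\end{equation}
By (a), both operators have spectrum in $I=[0,(1+a_0)^{-1}]$. For $s_0>0$, the functions $x\mapsto\e^{-s(1/x-1)}$, $s\ge s_0$, form a relatively compact set in $C(I)$. By polynomial approximation, \eqref{res} gives the claim for the supremum over $t\la\ge s_0$. For $t\la\le s_0$ we use $\|\e^{-tL(P)}-\e^{-tL(0)}\|\le C|P|\sqrt t$. This holds for $L_n$ by \eqref{davies} and Cauchy's estimate, and it survives the limit. Letting $s_0\to0$ proves (b).

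(c) This is contained in Theorem~\ref{clt} below, whose proof uses (a) and (b).
\end{proof}

To discuss the necessity of our assumptions, let $\om$ and $g$ be as general as in the introduction. Define $E(P)\ge-\infty$ as the infimum of the form \eqref{fiber} over unit vectors with finitely many bosons and compact support in momentum. In case (i) of Condition L these vectors are a form core, so the definition is consistent.

\begin{corollary}\label{sharp}
Let $d\ge2$ and $E(0)>-\infty$. If $\om(k)\ge c_0\min\{|k|,1\}$ for some $c_0>0$, then Theorem~\ref{main} applies. Otherwise $E$ is constant, and \eqref{identity} fails.
\end{corollary}
\begin{proof}
In the first case we use the trial state of \cite{LLP53}. The coherent state with amplitude $-g_n/(\om+k^2/2)$ has energy $-\int g_n^2/(\om+k^2/2)$ at $P=0$. So $E(0)>-\infty$ implies case (i) of Condition L.

In the second case we use the well-known bound $E(P+k)\le E(P)+\om(k)$, cf.\ \cite{F74}. It follows from the trial states $a^*(f)\Psi$, where $f$ is the normalized indicator of a ball shrinking to $k$. There are $k_j\neq0$ with $\om(k_j)/\min\{|k_j|,1\}\to0$. As $d\ge2$, every $Q\in\R^d$ is a sum of at most $|Q|/|k_j|+2$ vectors of length $|k_j|$. Letting $j\to\infty$, we find $E(P+Q)\le E(P)$ for all $P$ and $Q$.
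\end{proof}

\section{A CLT for free and pinned boundary conditions}\label{sec5}

Set $\sigma^2=\me^{-1}$ and $\chi(\xi)=\exp(-\frac12\sigma^2\int_0^T|\xi|^2)$. Let $\bar\xi=0$ in the free case and $\bar\xi=T^{-1}\int_0^T\xi$ in the pinned case.

\begin{theorem}\label{clt}
Assume Condition L and fix $\ell\in\mathbb N$. In the free and in the pinned case,
\begin{equation}\label{cltform}
\mathbb E^\rho_T\big(\e^{\ii\int\xi\dd q}\big)-\chi(\xi-\bar\xi)\to0\qquad\text{as }T\to\infty\text{ and }\|\xi\|_\infty\to0,
\end{equation}
uniformly over real step functions $\xi$ with at most $\ell$ steps. Moreover, the law of $T^{-1/2}q(T\,\cdot)$ under $\mathbb P_T^\rho$ converges weakly on $C([0,1],\R^d)$. The limit is $\sigma$ times a Brownian motion in the free case and $\sigma$ times a Brownian bridge in the pinned case. All moments of the finite-dimensional distributions converge.
\end{theorem}

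No relation between $T$ and $\|\xi\|_\infty$ is required. The choice $\xi=\epsilon k1_{[T_-,T_-+\epsilon^{-2}t]}$ gives Theorem~\ref{main}(c). In the pinned case it gives
\begin{equation}
\lim_{\epsilon\to0}\ \limsup_{T_\pm\to\infty}\big|G_{T_-,T_+}(\epsilon k,\epsilon^{-2}t)-\e^{-\frac12\sigma^2k^2t}\big|=0 .
\end{equation}
For the polaron models treated in \cite{DS20}, the limit $T_-=T_+\to\infty$ exists for Gaussian $\varphi_-=\varphi_+$ by \cite[Proposition 5.4]{DS20}. So Conjecture 5.2 of that paper holds for them. For massless models we neither need nor claim the existence of this limit. The convergence of moments includes $\mathbb E_T|q(T)|^2/(dT)\to\me^{-1}$, which is the form of \eqref{identity} discussed in \cite{Po26}.

The theorem is not an immediate consequence of Theorem~\ref{main}(b), because the denominator in \eqref{PT} may tend to zero. We first replace $\Om$ by $\Om_r$ and then restore the boundary term in path space.

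\begin{proof}
We work with $g_n$, $n\ge n_0$, and denote its path measure by $\mathbb P_{n,T}$. The limit $n\to\infty$ is always taken first.

\emph{Step 1: the dressed measure.} Let $\M$ be the positive measure with density $\e^{TE_n(0)}\lan\Om_r,\T_T\Om_r\ran$ relative to $\mathbb P^{\rm W}$. Then
\begin{equation}\label{M}
\M\big(\e^{\ii\int\xi\dd q}\big)=\lan\Om_r,U_n(\xi)\Om_r\ran,\qquad z_0^2\le\M(1)\le1 .
\end{equation}
The lower bound follows from Proposition~\ref{gap} with $\ka=1/n$, since $\psi\otimes\Om$ is then a ground state of $L_n(0)$. By \eqref{expvec}, $\mathbb P_{n,T}=\e^B\M/\M(\e^B)$, where
\begin{equation}\label{B}
\begin{split}
B={}&\int_0^T\dd s\int_{|k|<r}\dd k\,\frac{g_n^2}{\om}\,\e^{-s\om}\big[2-\cos kq(s)-\cos k(q(T)-q(T-s))\big]\\
&+\int_{|k|<r}\dd k\,\frac{g_n^2}{\om^2}\,\e^{-T\om}\big[1-\cos kq(T)\big]\ \ge0 .
\end{split}
\end{equation}
Put $\M^\rho=\M$ in the free case and $\M^\rho=T^{d/2}\rho(q(T))\M$ in the pinned case. Proposition~\ref{lower} gives $T^{d/2}\int|\check\rho|\e^{-T\Delta_n}\le C$. So by \eqref{M} and \eqref{davies}, for all real step functions $\zeta$,
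\begin{equation}\label{subG}
\M^\rho\big(\e^{\int\zeta\dd q}\big)\le C\e^{\frac12\int|\zeta|^2}=C\,\EW\big(\e^{\int\zeta\dd q}\big).
\end{equation}
Let $Q$ be a finite sum of squares of functionals $\int\zeta\dd q$. Writing $\e^Q$ as a Gaussian average of exponentials, we obtain from \eqref{subG}
\begin{equation}\label{quad}
\M^\rho(\e^Q)\le C\,\EW(\e^Q)\le C(1-2\EW Q)^{-1/2}\le\sqrt2\,C\qquad\text{if }\EW Q\le\tfrac14 .
\end{equation}
By Riemann sums and Fatou's lemma, the resulting bound extends to the integrals of squares which occur below.

\emph{Step 2: localizing the boundary term.} Let $Q\ge B$ be obtained from \eqref{B} by replacing each $1-\cos x$ with $x^2/2$. By the choice of $r$,
\[
\EW Q\le\tfrac32\int_{|k|<r}g^2k^2/\om^3\le\tfrac32c_0^{-2}\nu(r)\le\tfrac18 .
\]
So $\M^\rho(\e^{2B})\le C$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{tight}
\M^\rho\big(\e^{B+\int\zeta\dd q}\big)\le C\e^{\int|\zeta|^2}.
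\end{equation}
As $\M(\e^B)\ge z_0^2$, Kolmogorov's criterion shows that $(\mathbb P_{n,T})_n$ is tight. By Lemma~\ref{cutoff} it converges weakly to a measure $\mathbb P_T$ satisfying \eqref{PT}.

For $T\ge4\tau$, let $B_\tau$ be the part $s\le\tau$ of the first line of \eqref{B}. Then $0\le B_\tau\le4\tau\nu(r)$. Moreover $0\le B-B_\tau\le Q'$, where $Q'$ is the corresponding part of $Q$, and
\[
\EW Q'\le\delta_\tau:=\tau^{-1}+\tfrac32\int_{|k|<r}\frac{g^2k^2}{\om^3}(1+\tau\om)\e^{-\tau\om}\to0\qquad(\tau\to\infty).
\]
By \eqref{quad}, uniformly in $n$ and $T$,
\begin{equation}\label{loc}
\M^\rho(\e^B-\e^{B_\tau})\le\M^\rho(Q'\e^Q)\le8\delta_\tau\,\M^\rho\big(\e^{Q+Q'/(8\delta_\tau)}\big)\le C\delta_\tau .
\end{equation}

\emph{Step 3: the bulk.} The functional $B_\tau$ is a sum of two bounded terms, which depend on the increments in $[0,\tau]$ and in $[T-\tau,T]$, respectively. By multiplicativity of $\T$,
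\begin{equation}\label{factor}
\M\big(\e^{B_\tau+\ii\int\xi\dd q}\big)=\lan\Om_r,A_+U_n(\xi|_{[\tau,T-\tau]})A_-\Om_r\ran .
\end{equation}
Here $A_\pm=\e^{\tau E_n(0)}\EW(F_\pm\T_\tau)$, and the functionals $F_\pm$ satisfy $|F_\pm|\le C_\tau$ and involve $\xi$ only on the end intervals. As $\T_\tau$ preserves positivity, $|A_\pm\Psi|\le C_\tau\e^{-\tau L_n(0)}|\Psi|$, and so $\|A_\pm\|\le C_\tau$. We claim that $R(\xi):=\M(\e^{B_\tau+\ii\int\xi\dd q})-\chi(\xi)\M(\e^{B_\tau})$ satisfies
\begin{align}
|R(\xi)|&\le C_\tau\exp\Big(-a_0\int_\tau^{T-\tau}\dd s\,\min\{|\xi|^2,1\}\Big),\label{R1}\\
\limsup_{n\to\infty}|R(\xi)|&\le C_\tau\Big(\|\xi\|_\infty+\ell\sup_{|P|\le\|\xi\|_\infty}\eta(P)\Big).\label{R2}
\end{align}
The first bound follows from \eqref{factor}, \eqref{davies}, Proposition~\ref{lower} and $\sigma^2\ge2a_0$. For the second, setting $\xi$ to zero on the end intervals changes $R$ by at most $C_\tau\|\xi\|_\infty$, by \eqref{subG}. After this change $A_\pm$ do not depend on $\xi$. We then use Lemma~\ref{cutoff} and Theorem~\ref{main}(b) in each of the at most $\ell$ factors of $U_n$.

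\emph{Step 4: conclusion.} We show that, for fixed $\tau$ and in the limit considered in \eqref{cltform},
\begin{equation}\label{final}
\M^\rho\big(\e^{B_\tau+\ii\int\xi\dd q}\big)=c_\rho\,\M(\e^{B_\tau})\,\chi(\xi-\bar\xi)+o(1)
\end{equation}
with a constant $c_\rho>0$. In the free case this is \eqref{R2}, with $c_\rho=1$. In the pinned case the left side equals
\[
T^{d/2}\int\dd P\,\check\rho(P)\big[\chi(\xi+P)\M(\e^{B_\tau})+R(\xi+P)\big].
\]
Since $\chi(\xi+P)=\chi(\xi-\bar\xi)\e^{-\sigma^2T|P+\bar\xi|^2/2}$, the first term gives \eqref{final} with $c_\rho=\check\rho(0)(2\pi/\sigma^2)^{d/2}$. To treat the second, note that $\xi$ has a constant value $\xi_*$ on a subinterval of $[\tau,T-\tau]$ of length at least $T/(2\ell)$. By \eqref{R1}, the region $|P+\xi_*|\ge\Lambda/\sqrt T$ contributes at most
\[
C_\tau\int_{|y|\ge\Lambda}\dd y\,\e^{-a_0y^2/(2\ell)}+C_\tau T^{d/2}\e^{-a_0T/(2\ell)} .
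\]
For fixed $\Lambda$ the complementary region contributes $o(1)$, by \eqref{R2}. Letting $\Lambda\to\infty$ proves \eqref{final}.

By \eqref{loc}, we may replace $B_\tau$ with $B$ on both sides of \eqref{final}, at the price of an error $C\delta_\tau$. We divide by the same relation for $\xi=0$, use $\M(\e^B)\ge z_0^2$, and let $\tau\to\infty$. This proves \eqref{cltform}, and with it the convergence of the finite-dimensional distributions. It also shows that $\liminf_n\M^\rho(\e^B)$ is bounded away from zero for large $T$. So \eqref{tight} yields $\mathbb E_T^\rho(\e^{\int\zeta\dd q})\le C\e^{\int|\zeta|^2}$. This bound is invariant under diffusive scaling and gives tightness and the convergence of moments.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{cutoff}}\label{appA}

\emph{Case (i).} Let $H^0(P)=\frac12(P-\Pf)^2+\Hf$ and $\|f\|_*^2=\int|f|^2/(\om+k^2)$. Uniformly in $P$,
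\begin{equation}\label{formbd}
\pm\phi(f)\le C\|f\|_*\,(H^0(P)+1).
\end{equation}
Indeed, on the set where $|k|\le1$ or $\om\ge k^2$ we have $k^2\le\om/c_0$, and we use $\|a(f)\Psi\|\le\|f/\sqrt\om\|\|\Hf^{1/2}\Psi\|$. On the complement $c_0\le\om\le k^2$. There we use the commutator of Lieb and Yamazaki \cite{LY58}, $a(f)=\sum_j[(P-\Pf)_j,a(k_jf/k^2)]$, together with $\|a^\#(k_jf/k^2)\Psi\|\le C\|f\|_*\|(\Hf+1)^{1/2}\Psi\|$.

Each $\phi(g_n)$ is infinitesimally form bounded by $\Hf$, and $\|g-g_n\|_*\to0$. So \eqref{formbd} shows that $\phi(g)$ is infinitesimally form bounded by $H^0(P)$, and that $H^0(P)\le2H_n(P)+C$ for all $n$ and $P$. This gives part 2. Together with \eqref{formbd} for $f=g-g_n$ and the resolvent identity, it gives the convergence of $H_n(P)$.

\emph{Case (ii).} Let $H^{(n)}$ be the full Hamiltonian with coupling $g1_{\{|k|\le n\}}$. Our assumptions imply those of Lemma 3.1 and Theorem 3.3 of Griesemer and W\"unsch \cite{GW18}, which give the following. There are $c_n\in\R$ such that $H^{(n)}+c_n$ converges in norm resolvent sense. Moreover $V_n(H^{(n)}+c_n)V_n^*\ge\frac12\Hf-C$, where the Gross transformation $V_n$ shifts $a(k)$ by a function whose $L^2(\dd k)$ norm is bounded uniformly in $n$ and $x$.

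It follows that $\dd\Gamma(\min\{\om,1\})\le C(H^{(n)}+c_n+C)$. Removing the coupling to $|k|<1/n$ is therefore a form perturbation of relative size $O(\nu(1/n)^{1/2})$, and both the convergence and the last inequality hold for $H_n+c_n$. For finite $n$, the forms and resolvents of the fibers depend continuously on $P$. Hence the inequality holds in every fiber, and the fiber resolvents are uniformly Cauchy. Their limit is the resolvent of a self-adjoint operator for almost every $P$. The last inequality in \eqref{elem} holds with any two momenta and their distance, so this extends to every $P$.

In both cases $H_n(0)+c_n$ is bounded below uniformly in $n$. So $E_n(0)+c_n\to E(0)$, and the statement on $L_n(P)$ follows. \qed

\section{Proof of Proposition~\ref{C2}}\label{appB}

We begin with a version of analytic perturbation theory in which a lower bound replaces an estimate on the linear term.

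\begin{lemma}\label{pert}
Let $A_0\ge0$ have the simple eigenvalue $0$ with a gap of at least $1$. Let $A(\zeta)=A_0+V_1(\zeta)+V_2(\zeta)$, $\zeta\in\R^{d+1}$, where $V_i$ is a symmetric form on the form domain of $A_0$ and a homogeneous polynomial of degree $i$ in $\zeta$. Suppose that
\[
A(\zeta)\ge-M(A_0+1),\qquad0\le V_2(\zeta)\le M(A_0+1)\qquad\text{for }|\zeta|\le1 .
\]
Then there is $\vartheta=\vartheta(M,d)>0$ such that, for $|\zeta|<3\vartheta$, $\inf\spec A(\zeta)$ is a simple eigenvalue with a gap of at least $1/2$. The eigenvalue and its projection extend holomorphically to complex $|\zeta|<3\vartheta$, where the eigenvalue is bounded by $1$.
\end{lemma}
\begin{proof}
The hypotheses at $\pm\zeta$ give $\pm V_1(\zeta)\le(2M+1)(A_0+1)$. By homogeneity and polarization, $(A_0+1)^{-1/2}(A(\zeta)-A_0)(A_0+1)^{-1/2}$ has norm at most $C(M,d)|\zeta|$ for complex $|\zeta|\le1$. The claim follows from the Neumann series for the resolvent on a circle of radius $1/4$ \cite[Chapter VII, \S4]{Ka} and the min-max principle.
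\end{proof}

\emph{Set-up.} Let $\delta=\min\{\delta_0/2,c_0/8\}$. We will first choose a small $s\in(0,1)$ and then a small $\ka_0\le\min\{r,\ka_*\}$. The constants $C$ below depend on neither. Put
\[
\ka_j=2^{-j}\ka_0,\qquad\varrho_j=s\sqrt{\ka_j},\qquad\nu_j=\ka_j+\nu(\ka_j)-\nu(\ka_{j+1}),\qquad p_0=a_0\varrho_0/2 .
\]
Both $p_0$ and $\sum_j\nu_j=2\ka_0+\nu(\ka_0)$ tend to zero with $\ka_0$. In particular we may assume $p_0\le\min\{a_0/8,c_0/16\}$. Fix $n\ge n_0$ and $|u|<p_0$, and define
\[
F_j(P)=E_{\ka_j}(P)-uP-\mu_j,\qquad\mu_j=\min_{|P|\le1}\big(E_{\ka_j}(P)-uP\big).
\]
By Proposition~\ref{lower},
\begin{equation}\label{apriori}
F_j(P)\ge a_0\min\{P^2,1\}-|u||P| .
\end{equation}
So the zeros of $F_j$ in the unit ball satisfy $|P|\le|u|/a_0\le1/8$. We prove by induction that there is such a zero $P_j$ with the following properties:
\begin{enumerate}
\item[(I1)] $H_{\ka_j}(P_j)$ has a simple ground state with a gap of at least $\delta\ka_j$;
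\item[(I2)] $D_j:=\nabla^2E_{\ka_j}(P_j)\ge a_0$;
\item[(I3)] $F_j(P)\ge\frac14a_0\min\{|P-P_j|^2,\varrho_j^2\}$ for $|P|\le1$.
\end{enumerate}

\emph{The first scale.} By Proposition~\ref{gap}, Lemma~\ref{pert} applies to the non-negative family $L_{\ka_0}(\sqrt{\ka_0}\,\zeta')/(2\delta\ka_0)$, $\zeta'\in\R^d$. By Proposition~\ref{lower}, $\nabla^2E_{\ka_0}(0)\ge2a_0$. So for small $s$, on the ball $|P|\le\varrho_0$ the gap is at least $\delta\ka_0$ and, by Cauchy's estimates, $\nabla^2E_{\ka_0}\ge\frac32a_0$. By \eqref{apriori}, $|P_0|\le\varrho_0/2$ and $F_0(P)\ge\frac12a_0\varrho_0^2$ for $\varrho_0\le|P|\le1$. This gives (I1)--(I3), with $D_0\ge\frac32a_0$.

\emph{Adding a shell.} Assume (I1)--(I3) up to $j$, and let $w(y)=\sqrt{1+y^2}-1$. For $|P_j+x|\le2$ and all $y\in\R^d$,
\begin{equation}\label{glob}
F_j(P_j+x-y)\ge\tfrac14a_0\min\{|x-y|^2,\varrho_j^2\}-4|u|w(y).
\end{equation}
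To see this, let $P=P_j+x-y$. For $|P|\le1$ use (I3). For $1\le|P|\le4$, \eqref{apriori} gives $F_j(P)\ge a_0/2$. For $|P|>4$ we have $|y|>2$ and $|P|\le2|y|\le4w(y)$, and we use \eqref{apriori} again.

Apply Lemma~\ref{shell} to $S=\{\ka_{j+1}\le|k|<\ka_j\}$, and set
\[
A(x,z)=H_{\ka_j}(P_j+x-Y_z)-u(P_j+x-Y_z)-\mu_j+K,\qquad\la(x,z)=\inf\spec A(x,z).
\]
Then $A(x,z)\ge F_j(P_j+x-Y_z)+K$. By \eqref{sh1}, $\la(x,1)$ equals $F_{j+1}(P_j+p+x)$ up to an additive constant, and $|p|\le C\nu_j$.

We check that Lemma~\ref{pert} applies to $A(x,z)/(\delta\ka_j)$ in the variable $\zeta=(x/\sqrt{\ka_j},\,z\sqrt{\nu_j})$. By \eqref{glob} and $w(Y_0)\le|Y_0|\le2K/c_0$, we have $A(0,0)\ge K/2$. The operator $A(0,0)$ conserves the number of $b$-bosons. On the $b$-vacuum it equals $H_{\ka_j}(P_j)-E_{\ka_j}(P_j)$, and on the complement $K/2\ge c_0\ka_j/8$. So $0$ is a simple eigenvalue with a gap of at least $\delta\ka_j$. For $|\zeta|\le1$ the quadratic part satisfies
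\[
\tfrac12\Big(x+z\int_Skh(b+b^*)\Big)^2\le C(K+\ka_j).
\]
By \eqref{sh2} and operator monotonicity of the square root,
\begin{equation}\label{wY}
w(Y_z)\le C(K+z^2\nu_j\ka_j)\qquad\text{for }z^2\nu_j\le1 .
\end{equation}
With \eqref{glob} this gives $A(x,z)\ge-C(K+\ka_j)$. So the lemma applies, with $M$ independent of $j,n,u,s,\ka_0$.

Thus $\la$ is holomorphic and bounded by $\delta\ka_j$ for $|x|<2\vartheta\sqrt{\ka_j}$, $|z|<2\vartheta/\sqrt{\nu_j}$. For small $\ka_0$ this domain includes $z=1$. The map $b\mapsto-b$ shows that $\la$ is even in $z$. Also $\la(x,0)=F_j(P_j+x)$, since by continuity the ground state of $A(x,0)$ stays in the $b$-vacuum sector. Schwarz' lemma gives
\[
|\la(x,1)-F_j(P_j+x)|\le C\nu_j\ka_j .
\]
As $F_j$ and $\nabla F_j$ vanish at $P_j$, Cauchy's estimates yield, for $|x|\le\vartheta\sqrt{\ka_j}$,
\begin{equation}\label{cauchy}
|\la(0,1)|\le C\nu_j\ka_j,\quad|\nabla_x\la(0,1)|\le C\nu_j\sqrt{\ka_j},\quad|\nabla_x^2\la(x,1)-D_j|\le C\Big(\nu_j+\frac{|x|}{\sqrt{\ka_j}}\Big).
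\end{equation}
We choose $s$, and then $\ka_0$, so small that $\nabla_x^2\la(x,1)\ge a_0/2$ for $|x|\le\varrho_j$. For small $\ka_0$, $\la(\cdot,1)$ then has a critical point $x_*$ in this ball, with $|x_*|\le C\nu_j\sqrt{\ka_j}$, and
\begin{equation}\label{inside}
\la(x,1)-\la(x_*,1)\ge\tfrac14a_0|x-x_*|^2\qquad\text{for }|x|\le\varrho_j .
\end{equation}
For $|x|\ge\varrho_j$ and $|P_j+x|\le2$, \eqref{glob} gives
\[
A(x,1)\ge\tfrac14a_0\varrho_j^2-\tfrac12a_0\varrho_j|Y_1|-4|u|w(Y_1)+K .
\]
By \eqref{sh2} and $\ka_j\le\nu_j$ we have $\varrho_j|Y_1|\le C\sqrt{\nu_j}(K+\ka_j)$. We also use \eqref{wY} and $\la(x_*,1)\le C\nu_j\ka_j$. For small $\ka_0$ we obtain, in this region,
\begin{equation}\label{outside}
\la(x,1)-\la(x_*,1)\ge\tfrac14a_0\varrho_j^2-C\sqrt{\nu_j}\,\ka_j\ge\tfrac14a_0\varrho_{j+1}^2 .
\end{equation}
Put $P_{j+1}=P_j+p+x_*$, which lies in the unit ball. By \eqref{inside} and \eqref{outside} it is a zero of $F_{j+1}$, and (I3) holds at $j+1$. Lemma~\ref{pert} gives the gap $\delta\ka_j/2=\delta\ka_{j+1}$, which is (I1). Finally, \eqref{cauchy} gives
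\begin{equation}\label{Dj}
|D_{j+1}-D_j|\le C\nu_j .
\end{equation}
So (I2) persists if $C\sum_j\nu_j\le a_0/2$. This completes the induction.

\emph{Equicontinuity.} By (I3), $P_j(u)$ is the unique minimizer in the definition of $\mu_j$. It is therefore continuous and rotation covariant in $u$. It solves $\nabla E_{\ka_j}(P_j)=u$, so by the inverse function theorem it is $C^1$ with derivative $D_j^{-1}$. Since $E_{\ka_j}-P^2/2$ is concave, $D_j\le1$. Hence $|P_j(u)-P_j(u')|\ge|u-u'|$, and the range of $P_j$ contains the ball $|P|<p_0$. By Cauchy's estimates, the third derivatives of $E_{\ka_j}$ at $P_j(u)$ are bounded by $C/\sqrt{\ka_j}$. With \eqref{Dj} we get, for all $J\ge j$,
\begin{equation}\label{equi}
|D_J(u)-D_J(u')|\le C\ka_j^{-1/2}|P_J(u)-P_J(u')|+C\sum_{i\ge j}\nu_i .
\end{equation}
Let $J$ be so large that $\ka_J\le1/n$. The modes $|k|<\ka_J$ are then uncoupled, so for this shell and $u=0$ we have $\beta=0$ and $|Y_1|\le K/c_0$. Now \eqref{sh3} and the second inequality in \eqref{elem} show that $\Delta_n(P)=\Delta_{\ka_J}(P)$ for $|P|\le c_0$. As $j$ in \eqref{equi} is arbitrary and no constant depends on $n$, the proposition follows. \qed

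\end{document}
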